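# On the multiple zeros and the irreducibility of the Fekete polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fekete polynomial $f_p$ has the Legendre symbols modulo the prime $p$ as its coefficients. We prove that, for every odd prime $p$, all zeros of $f_p$ other than $1$ are simple. Mináč, Nguyen, and Tân conjectured that $f_p$ is irreducible over $\mathbb Q$ once its zeros at $0$ and $\pm1$ are removed. We show that Lehmer's conjecture implies this for every prime $p\equiv 3\pmod 4$. The same holds for every prime $p\equiv1\pmod 4$, unless $p^2$ divides each of the first $\lfloor p/(15\log p)\rfloor$ moments of the Legendre symbol. For large $p\equiv3\pmod 4$, a factorization would produce an integer polynomial with Mahler measure strictly between $1$ and $1+10^{-9}$.

## 1. Introduction and Notation

The Mahler measure of a monic polynomial $H$ with zeros $\alpha_1,\dots,\alpha_d$ is
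$$M_0(H):=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|H(e^{it})|\,dt\right)=\prod_{j=1}^d\max\{1,|\alpha_j|\}.$$
By Kronecker's theorem, a monic $H\in\mathbb Z[z]$ has $M_0(H)>1$ as soon as one of its zeros is neither $0$ nor a root of unity. The following problem goes back to Lehmer [L-33].

**Conjecture 1.1.** *No monic $H\in\mathbb Z[z]$ satisfies $1<M_0(H)<1.17628\ldots$.*

Dobrowolski [D-79] proved that if $H\in\mathbb Z[z]$ is monic, of degree at most $n\ge3$, and $M_0(H)>1$, then
$$\log M_0(H)\ge c\left(\frac{\log\log n}{\log n}\right)^3 \tag{1.1}$$
with an absolute constant $c>0$. Borwein, Dobrowolski, and Mossinghoff [BD-07] solved Lehmer's problem for polynomials with odd coefficients and no cyclotomic factor. For a factor of such a polynomial, their bound weakens in proportion to the ratio of the two degrees.

The Rudin–Shapiro and the Fekete polynomials are the two classical explicit families with coefficients $\pm1$. Erdélyi [E-17] showed that a Rudin–Shapiro polynomial of length $n$ has $o(n)$ zeros on the unit circle, and at least $c_2n$ zeros within $c_1/n$ of it. He contrasted this with the Fekete polynomials
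$$f_p(z):=\sum_{a=1}^{p-1}\chi(a)z^a,\qquad \chi(a):=\left(\frac ap\right),$$
where $p$ is an odd prime. By a theorem of Conrey, Granville, Poonen, and Soundararajan [CG-00], $f_p$ has asymptotically $\kappa_0p$ zeros on the unit circle, with $0.500668<\kappa_0<0.500813$. The real zeros of Fekete polynomials are studied in [BM-90], and the asymptotic value of $M_0(f_p)$ is found in [KL-23].

These results are statistical. They do not decide whether two zeros can coincide, or which zeros are algebraic conjugates. To state these questions, define $F_p$ by
$$f_p(z)=\begin{cases}z(1-z)F_p(z),& p\equiv3\pmod 4,\\ z(z-1)^2(z+1)F_p(z),& p\equiv1\pmod4.\end{cases}$$
Then $F_p\in\mathbb Z[z]$ is monic and $F_p(0)=1$. Mináč, Nguyen, and Tân [MN-23] determined the multiplicities of the zeros at $\pm1$. On the basis of computations they made the following conjecture, as part of a more precise one about Galois groups.

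**Conjecture 1.2.** *$F_p$ is irreducible over $\mathbb Q$ for every prime $p\ge7$.*

We prove unconditionally that $F_p$ never has a repeated factor. We do not prove Conjecture 1.2 unconditionally. We deduce it from Conjecture 1.1, under a further mild condition when $p\equiv1\pmod4$.

The proofs start from the partial fraction expansion of $f_p(z)/(z^p-1)$ used in [CG-00]. Summing a pointwise inequality over the zeros of a hypothetical factor is an idea of Selmer [S-56]. The use of the extra factor $|H(-1)|$ in the proof of Theorem 2.1 follows Smyth [S-81]. Our main observation concerns factors of $F_p$ that are units at the primitive $p$-th roots of unity. Such a factor must have zeros unusually close to these points, and zeros of that kind are rare and simple.

Throughout, $\zeta:=e^{2\pi i/p}$ and $\tau:=f_p(\zeta)$. We have $f_p(\zeta^k)=\chi(k)\tau$ and $\tau^2=\pm p$. A *factor* is always a monic factor in $\mathbb Z[z]$, and sums over zeros count multiplicities.

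## 2. New Results

**Theorem 2.1.** *For every odd prime $p$, every zero of $f_p$ other than $1$ is simple.*

In particular, the count $\kappa_0p$ of [CG-00] is a count of distinct zeros, and $f_p$ changes sign at each of its zeros in $(0,1)$.

Let $\nu_p$ be the least $j\ge1$ for which
$$p^2\nmid\sum_{a=1}^{p-1}\chi(a)a^j .$$
We shall see that $\nu_p=1$ if $p\equiv3\pmod4$. If $p\equiv1\pmod 4$, then $\nu_p\ge2$. By Kummer's congruences [W-97, Chapter 5], equality holds for $p>5$ unless $p$ divides the numerator of the Bernoulli number $B_{(p+3)/2}$. Thus $\nu_p\le2$ for every regular prime.

**Theorem 2.2.** *For every prime $p\ge7$ we have $F_p=G_pH_p$, where $G_p$ is an irreducible factor and*
$$\log M_0(H_p)\le\frac1{40}+\frac{2\nu_p\log p}{p}.$$
*If $\nu_p\le2$, then also $M_0(H_p)<1.15$. Either $H_p=1$ or $M_0(H_p)>1$.*

**Theorem 2.3.** *Assume Conjecture 1.1, and let $p\ge7$ be a prime. Then $F_p$ is irreducible over $\mathbb Q$ if $p\equiv3\pmod4$. It is also irreducible if $p\equiv1\pmod4$ and $\nu_p\le\max\{2,\,p/(15\log p)\}$.*

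For large primes a much weaker form of Conjecture 1.1 is enough.

**Theorem 2.4.** *If $p$ is sufficiently large and $\nu_p\le\sqrt p$, then $M_0(H_p)<1+10^{-9}$.*

Factors of small degree can be excluded without any conjecture.

**Theorem 2.5.** *There is an absolute constant $c>0$ such that, if $p\ge7$ and $\nu_p\le\sqrt p$, then every zero of $F_p$ has degree at least $cp(\log\log p)^2/(\log p)^3$ over $\mathbb Q$.*

**Problem 2.6.** Can one prove that $H_p=1$ for all large $p\equiv3\pmod4$ without progress on Lehmer's problem?

**Problem 2.7.** Is it true that $\nu_p=o(p/\log p)$?

## 3. Lemmas

For $x\in\mathbb C\setminus\mathbb Z$ let
$$S(x):=\frac\pi p\sum_{k=1}^{p-1}\chi(k)\cot\frac{\pi(x-k)}p=\sum_{m\in\mathbb Z}\frac{\chi(m)}{x-m}.$$
The series converges at both ends, since $\chi$ has bounded partial sums. Our first lemma is essentially in [CG-00].

**Lemma 3.1.** *If $z=e^{2\pi ix/p}$, then*
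$$\frac{f_p(z)}{z^p-1}=\frac{\tau}{2\pi i}\,S(x).$$

*Proof.* By partial fractions, the left side equals $(\tau/p)\sum_k\chi(k)\zeta^k/(z-\zeta^k)$. Now use $\sum_k\chi(k)=0$ and
$$\frac{\zeta^k}{z-\zeta^k}=-\frac12+\frac1{2i}\cot\frac{\pi(x-k)}p.\qquad\square$$

Pairing $m$ with $-m$ gives
$$S(y)=-2y\sum_{m\ge1}\frac{\chi(m)}{m^2-y^2},\qquad p\equiv1\pmod4, \tag{3.1}$$
$$S(y)=-2\sum_{m\ge1}\frac{m\chi(m)}{m^2-y^2},\qquad p\equiv3\pmod4. \tag{3.2}$$

The statements about $\pm1$ in the next lemma are known; see [MN-23].

**Lemma 3.2.** *No zero of $F_p$ is a root of unity. Moreover,*
$$|F_p(1)|=\frac{p^{3/2}L(1,\chi)}{\pi}<\frac{p^2}4,\qquad p\equiv3\pmod4,$$
$$|F_p(1)|=\frac{p^{5/2}L(2,\chi)}{4\pi^2}\le\frac{p^{5/2}}{24},\qquad p\equiv1\pmod 4.$$

*Proof.* The two formulas follow from Lemma 3.1, (3.1), and (3.2) on letting $x\to0$. In particular $F_p(1)\ne0$. The second bound follows from $L(2,\chi)\le\pi^2/6$. For $p\equiv3\pmod 4$ we have
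$$|F_p(1)|=\Big|\sum_{a=1}^{p-1}\chi(a)a\Big|=\Big|\sum_{0<a<p/2}\chi(a)(p-2a)\Big|\le\frac{(p-1)^2}4 .$$
This gives the first bound, and it also shows that $\nu_p=1$.

Suppose that $f_p$ vanishes at one, and hence at every, primitive $n$-th root of unity, where $n\ge2$. Since $\varphi(n)\le p-2$, we have $p\nmid n$. For $j$ coprime to $n$, the substitution $l=pj-nm$ gives
$$0=S(pj/n)=n\chi(-n)\sum_{l\equiv pj\ (\mathrm{mod}\ n)}\frac{\chi(l)}l .$$
Unless $n=2$ and $p\equiv1\pmod4$, there is a character $\psi$ modulo $n$ for which $\chi\psi$ is odd. Multiplying by $\psi(pj)$ and summing over $j$, we get $L(1,\chi\psi)=0$. This contradicts Dirichlet's theorem.

In the remaining case,
$$S'(p/2)=-8\chi(2)\sum_{l\ge1,\ l\text{ odd}}\chi(l)l^{-2}\ne0,$$
because the first term dominates. So $-1$ is a simple zero of $f_p$, and $F_p(-1)\ne0$. $\square$

We write each zero $\alpha$ of $F_p$ uniquely as
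$$\alpha=e^{2\pi i(k+y)/p},\qquad k\in\{0,1,\dots,p-1\},\quad y=u+iv,\quad -\tfrac12\le u<\tfrac12 .$$
Then $y\ne0$, and $k+y$ is a zero of $S$ of the same multiplicity. We call $\alpha$ *close* if $|y|\le2/5$, and we define
$$\Psi(\alpha):=\log|2\sin\pi y|=\log\frac{|\alpha^p-1|}{|\alpha|^{p/2}} .$$
For a factor $H$ of $F_p$, let $r(H)$ be the multiplicity of $1$ as a zero of $H$ modulo $p$.

**Lemma 3.3.** *For every factor $H$ of $F_p$ we have*
$$\sum_{H(\alpha)=0}\Psi(\alpha)=r(H)\log p+\log|H(1)|,\qquad \sum_{H(\alpha)=0}\pi|v|=p\log M_0(H).$$

*Proof.* In $\mathbb Z[\zeta]$ the ideal $\mathfrak p=(1-\zeta)$ is prime of norm $p$, and $(p)=\mathfrak p^{p-1}$. Since $H(\zeta)$ divides $\tau$, it generates a power of $\mathfrak p$.

Write $H=(z-1)^rA+pB$ with $A,B\in\mathbb Z[z]$, $r=r(H)$, and $p\nmid A(1)$. As $r<p-1$, this power is $\mathfrak p^r$. Taking norms, we obtain
$$\prod_{H(\alpha)=0}|\alpha^p-1|=\prod_{k=0}^{p-1}|H(\zeta^k)|=p^r|H(1)| .$$
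Since $\prod|\alpha|=|H(0)|=1$, the first identity follows. For the same reason $2\log M_0(H)=\sum\big|\log|\alpha|\big|$. As $\log|\alpha|=-2\pi v/p$, the second identity follows. $\square$

**Lemma 3.4.** *If $\alpha$ is not close, then $|2\sin\pi y|^2>3.6$ and $\Psi(\alpha)\ge\frac56\pi|v|$.*

*Proof.* We have $|\sin\pi y|^2=\sin^2\pi u+\sinh^2\pi v$. The concavity of the sine gives
$$|\sin\pi y|\ge\tfrac52\sin(2\pi/5)\,|y|,\qquad |u|\le 2/5. \tag{3.3}$$
So $|\sin\pi y|\ge\sin(2\pi/5)$ whether or not $|u|\le2/5$. Since $4\sin^2(2\pi/5)>3.6$, the first assertion holds.

Next,
$$|2\sin\pi y|=e^{\pi|v|}\,\big|1-e^{-2\pi|v|}e^{2\pi iu}\big| .$$
If $|u|\ge1/4$, the last factor is at least $1$. Otherwise $v^2>0.0975$, so $\pi|v|>0.98$. The logarithm of the last factor then exceeds $\log(1-e^{-1.96})>-0.16>-\pi|v|/6$. $\square$

**Lemma 3.5.** *Let $p\ge7$.*

*(i) For each $k\ne0$ there is at most one close zero. It is simple, and its $y$ is real.*

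*(ii) Close zeros with $k=0$ can exist only if $p\equiv3\pmod4$ and $p>100$. There are at most two of them. They are simple and satisfy $\Psi(\alpha)\ge\frac56\pi|v|-\frac14\log p$.*

*Proof.* (i) Suppose that $x=k+y$ and $x'=k+y'$ give distinct close zeros, or that $x=x'$ gives a multiple one. Taking the difference quotient, or the derivative, of $S$, we obtain
$$\sum_{m\in\mathbb Z}\frac{\chi(m)}{(x-m)(x'-m)}=0. \tag{3.4}$$
The term with $m=k$ has modulus at least $25/4$. For $m\ge1$ and $|y|\le\rho:=2/5$ we have
$$\frac1{|y-m|^2}+\frac1{|y+m|^2}=\frac{2(m^2+|y|^2)}{|m^2-y^2|^2}\le\frac1{(m-\rho)^2}+\frac1{(m+\rho)^2}.$$
By the Cauchy–Schwarz inequality, the moduli of the other terms in (3.4) therefore add up to at most
$$\frac{\pi^2}{\sin^2\pi\rho}-\frac1{\rho^2}<4.7 .$$
This is a contradiction. Since $S(\bar x)=\overline{S(x)}$, uniqueness forces $y$ to be real.

(ii) Let $|y|\le2/5$. In the sum in (3.1), the first term has modulus at least $1/1.16$. The others contribute at most $(\pi^2/6-1)/0.96<0.68$. So there is no close zero with $k=0$ when $p\equiv1\pmod4$.

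For $p\equiv3\pmod4$, write (3.2) as $S(y)=-2U(y^2)$. For $|w|,|w'|\le0.16$, the difference quotient of $U$, or its derivative if $w=w'$, equals
$$\sum_{m\ge1}\frac{m\chi(m)}{(m^2-w)(m^2-w')}.$$
The first term has modulus between $1.16^{-2}$ and $0.84^{-2}$. The others contribute at most $0.96^{-2}\sum_{m\ge2}m^{-3}<0.22$. Hence the modulus of the sum lies between $0.5$ and $1.64$. Thus $U$ has at most one zero $w$ in this disk, that zero is simple, and $|w|\ge L(1,\chi)/1.64$.

Now $F_p(1)=-\sum_a\chi(a)a\equiv-\sum_a a^{(p+1)/2}\equiv0\pmod p$. So Lemma 3.2 gives $L(1,\chi)\ge\pi/\sqrt p$. Consequently $y=\pm\sqrt w$ satisfies $|y|\ge1.38p^{-1/4}$, which forces $p>100$. By (3.3),
$$\Psi(\alpha)\ge\log(6.5p^{-1/4})\ge\frac\pi3-\frac14\log p\ge\frac56\pi|v|-\frac14\log p .\qquad\square$$

The close zeros with $k\ne0$ are controlled by the numbers
$$T_k:=\sum_{m\ne0}\frac{\chi(k-m)}m=\sum_{0<|m|<p/2}c_m\chi(k-m),\qquad c_m:=\frac\pi p\cot\frac{\pi m}p .$$
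Note that $|c_m|\le1/|m|$.

**Lemma 3.6.** *We have $|T_k|\le2+2\log p$ and $\sum_{k=0}^{p-1}T_k^2\le\pi^2p/3$. If $p\ge7$ and a zero has $k\ne0$ and $|y|\le1/4$, then*
$$|T_k|\ge\frac1{|y|}-3.52|y| .$$

*Proof.* The first bound is clear. The sum $\sum_k\chi(k-m)\chi(k-m')$ equals $p-1$ if $m\equiv m'\pmod p$, and $-1$ otherwise. Hence, for all real $b_m$,
$$\sum_{k=0}^{p-1}\Big(\sum_{0<|m|<p/2}b_m\chi(k-m)\Big)^2\le p\sum_m b_m^2 . \tag{3.5}$$
This gives the second bound. Finally, $y$ is real by Lemma 3.5, and
$$0=S(k+y)=\frac{\chi(k)}y+T_k-y\sum_{m\ne0}\frac{\chi(k-m)}{m(m+y)} .$$
The last sum has modulus at most $\sum_{m\ge1}2/(m^2-y^2)\le\frac{16}{15}\cdot\frac{\pi^2}3<3.52$. $\square$

**Lemma 3.7.** *Let $p\ge7$. A close zero with $k\ne0$ satisfies*
$$\Psi(\alpha)\ge\tfrac12\log2-T_k^2/52, \tag{3.6}$$
$$\Psi(\alpha)\ge-\log^+(|T_k|/5.4)\ge-T_k^2/158, \tag{3.7}$$
$$\Psi(\alpha)\ge-0.27-\tfrac18(|T_k|-7.56)^+. \tag{3.8}$$

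*Proof.* Let $b\ge4$. Since $y$ is real, the concavity of the sine gives
$$\Psi(\alpha)\ge\log\Big(2\sin\frac\pi b\Big)-\log^+\frac1{b|y|}.$$
If $|y|<1/b$, then Lemma 3.6 gives both $|T_k|\ge(1-3.52b^{-2})/|y|$ and $1/|y|\le|T_k|+3.52/b$.

For (3.6) and (3.7), use the first of these with $b=4$ and $b=6$, respectively, together with $\log t\le t^2/(2e)$. For (3.8), use the second with $b=8$, together with $\log t\le t-1$ and $\log(2\sin(\pi/8))>-0.27$. $\square$

The next lemma is a simple case of the method of [BD-07].

**Lemma 3.8.** *If $H$ is a factor of $F_p$ of degree $d$, then $d\log2\le2p\log M_0(H)$.*

*Proof.* We have $(z-1)f_p(z)/z\equiv z^{p-1}-1\pmod2$. So for each zero $\alpha$ of $H$, both $(\alpha^{p-1}-1)/2$ and $(\alpha^{p-1}+1)/2$ are algebraic integers. They are nonzero by Lemma 3.2. Therefore
$$4^d\le\prod_{H(\alpha)=0}|\alpha^{2p-2}-1|\le2^dM_0(H)^{2p-2}.\qquad\square$$

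Let $\lambda_p:=\frac12\log p$ if $p\equiv3\pmod4$ and $p>100$, and let $\lambda_p:=0$ otherwise. For a factor $H$ of $F_p$, put
$$\Lambda(H):=r(H)\log p+\log|H(1)|+\lambda_p .$$

**Lemma 3.9.** *Let $p\ge7$. Let $G_p$ be an irreducible factor of $F_p$ with $r(G_p)$ maximal, and let $H_p:=F_p/G_p$. Then $\deg G_p\ge(p-5)/4$, and every factor $H$ of $H_p$ satisfies $\Lambda(H)\le\frac32\nu_p\log p$. If $\nu_p\le2$, then also $\Lambda(H_p)\le0.092p$.*

*Proof.* By Euler's criterion, $\sum_a\chi(a)a^j$ is divisible by $p$ for $0\le j<(p-1)/2$, but not for $j=(p-1)/2$. Hence $1$ is a zero of $f_p$ modulo $p$ of multiplicity $(p-1)/2$. It follows that $r(F_p)\ge(p-5)/2>0$.

By Lemma 3.2, $p^3\nmid F_p(1)$. So at most two irreducible factors, counted with multiplicity, have $r>0$. Therefore
$$\deg G_p\ge r(G_p)\ge(p-5)/4,\qquad r(H_p)\le r(G_p),\qquad |H_p(1)|\le|F_p(1)|/p .$$
Since $\Lambda(H)\le\Lambda(H_p)$, it is enough to bound $\Lambda(H_p)$.

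Let $p\equiv3\pmod4$. Then $0<|H_p(1)|<p/4$, so $r(H_p)=0$ and
$$\Lambda(H_p)\le\log(p/4)+\lambda_p\le\tfrac32\log p .$$
For $p>100$ this is less than $0.07p$. For $p<100$ we use $\log(p/4)\le p/(4e)<0.092p$.

Let $p\equiv1\pmod4$, and put $r:=r(H_p)$. Both $G_p$ and $H_p$ lie in the ideal $(p,(z-1)^r)$ of $\mathbb Z[z]$. Hence $f_p$ lies in $(p^2,(z-1)^{r+2})$. This means that $p^2$ divides $\sum_a\chi(a)\binom aj$ for all $j\le r+1$, and so $\nu_p\ge r+2$. Thus
$$\Lambda(H_p)\le(\nu_p-2)\log p+\log(p^{3/2}/24).$$
Both assertions follow, since $\log(p^{3/2}/24)\le3p/(2e\cdot24^{2/3})<0.07p$. $\square$

## 4. Proofs of the Theorems

*Proof of Theorem 2.1.* Since $F_p(0)F_p(-1)\ne0$, it suffices to show that $F_p$ has no repeated factor. We have $F_3=F_5=1$. Also $z^{-2}F_7(z)=Y^2+2Y-1$ with $Y=z+1/z$, so $F_7$ has four distinct zeros. Let $p\ge11$, and suppose that $F_p=H^2G$ with a nonconstant factor $H$.

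*Case 1: $p\nmid H(1)$.* Then $r(H)=0$. By Lemma 3.5, no zero of $H$ is close. For a zero $\alpha$ of $H$ put
$$A:=|2\sin\pi y|^2,\qquad s:=\frac{|\alpha-1|}{|\alpha|^{1/2}},\qquad t:=\frac{|\alpha+1|}{|\alpha|^{1/2}},\qquad C:=\cosh\frac{2\pi v}p .$$
Lemma 3.3 and $|H(-1)|\ge1$ give
$$\prod_{H(\alpha)=0}A=H(1)^2\le H(1)^2|H(-1)|=\prod_{H(\alpha)=0}s^2t. \tag{4.1}$$

Since $s^2+t^2=4C$, we have $s^2t\le16\cdot3^{-3/2}C^{3/2}<3.08\,C^{3/2}$. Moreover,
$$C^p\le\cosh2\pi v=1+2\sinh^2\pi v\le1+A/2 .$$
As $p\ge11$, it follows that $s^2t<3.08(1+A/2)^{3/22}$.

The function $A(1+A/2)^{-3/22}$ is increasing, and its value at $3.6$ exceeds $3.12$. By Lemma 3.4 we have $A>3.6$. Hence $s^2t<A$ for every zero of $H$, which contradicts (4.1).

*Case 2: $p\mid H(1)$.* Then $p^2\mid F_p(1)$. By Lemma 3.2 we have $p\equiv1\pmod4$ and $1\le|G(1)|\le\sqrt p/24$. In particular $p\ge576$ and $r(G)=0$.

Since $\sum_k\chi(k)\chi(k+1)=-1$, there are exactly $(p-3)/2$ integers $k\in[1,p-2]$ with $\chi(k)=\chi(k+1)$. On each such interval $(k,k+1)$, the real function $S$ tends to infinities of opposite signs at the two ends. So it has a zero of odd multiplicity there. At most one of these zeros corresponds to $z=-1$, and each of the others gives a zero of $G$. Thus $\deg G\ge(p-5)/2$.

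By Lemma 3.4, the zeros that are not close satisfy $\Psi\ge\frac12\log2$. By Lemma 3.5, the close zeros have distinct nonzero values of $k$. Hence Lemma 3.3, (3.6), and Lemma 3.6 give
$$\log|G(1)|\ge\frac{p-5}4\log2-\frac{\pi^2p}{156}>0.1p-1 .$$
This contradicts $|G(1)|\le\sqrt p/24$, since $p\ge576$. $\square$

*Proof of Theorem 2.2.* Take $G_p$ and $H_p$ from Lemma 3.9, and let $H$ be a factor of $H_p$. Let $K(H)$ be the set of $k\ne0$ for which $H$ has a close zero. Denote that zero by $\alpha_k$; it has $v=0$.

Apply Lemma 3.4 and Lemma 3.5(ii) to all the other zeros of $H$. Lemma 3.3 then yields
$$\frac56\,p\log M_0(H)\le\Lambda(H)-\sum_{k\in K(H)}\Psi(\alpha_k). \tag{4.2}$$
By (3.7) and Lemma 3.6, the right side is at most $\Lambda(H)+\pi^2p/474$. Therefore
$$\log M_0(H_p)\le\frac1{40}+\frac{6\Lambda(H_p)}{5p}.$$
Both bounds now follow from Lemma 3.9; for the second, note that $e^{0.025+0.1104}<1.15$. The last assertion follows from Lemma 3.2 and Kronecker's theorem. $\square$

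*Proof of Theorem 2.3.* If $\nu_p\le2$, which includes all $p\equiv3\pmod 4$, then $M_0(H_p)<1.15$. If $\nu_p\le p/(15\log p)$, then $M_0(H_p)\le e^{1/40+2/15}<1.172$. In both cases Conjecture 1.1 gives $M_0(H_p)=1$. Hence $H_p=1$ by Theorem 2.2. $\square$

*Proof of Theorem 2.4.* Apply (4.2) to $H_p$, and use (3.8). By Lemma 3.8,
$$0.27\,|K(H_p)|\le0.27\deg H_p\le0.78\,p\log M_0(H_p).$$
Since $5/6-0.78>1/20$ and $\Lambda(H_p)=o(p)$, we obtain
$$\log M_0(H_p)\le\frac52\cdot\frac1p\sum_{k=0}^{p-1}(|T_k|-7.56)^++o(1). \tag{4.3}$$

Let $X:=\sum_{m\ne0}\varepsilon_m/m$, where the $\varepsilon_m$ are independent uniform random signs. Weil's theorem [W-48] states that $|\sum_k\chi(R(k))|\le(\deg R)\sqrt p$ for every nonconstant squarefree polynomial $R$ modulo $p$. Hence, for fixed $N$, the vector $(\chi(k-m))_{0<|m|\le N}$ becomes equidistributed among the sign patterns as $p\to\infty$. Also $c_m\to1/m$ for fixed $m$.

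By (3.5), the terms of $T_k$ with $|m|>N$ form a sum whose mean square over $k$ is at most $2/N$. The same bound holds for the corresponding tail of $X$. Since $t\mapsto(|t|-7.56)^+$ is Lipschitz, the average in (4.3) tends to $2\,\mathbb E(X-7.56)^+$.

To estimate this, use $\log\cosh t\le t-\log2+e^{-2t}$ for $m\le7$, and $\log\cosh t\le t^2/2$ for $m\ge8$. This gives
$$\log\mathbb Ee^{10X}=2\sum_{m\ge1}\log\cosh\frac{10}m\le2(21.2+6.7)=55.8 .$$
Since $t^+\le e^{10t}/(10e)$ for all real $t$, we conclude that
$$\log M_0(H_p)\le\frac5{10e}\,e^{55.8-75.6}+o(1)<5\cdot10^{-10}$$
for all sufficiently large $p$. $\square$

*Proof of Theorem 2.5.* By choosing $c$ small, we may assume that $p$ is large. Lemma 3.9 settles the zeros of $G_p$. Let $H$ be an irreducible factor of $H_p$, of degree $d$. By (4.2), (3.7), and Lemmas 3.6 and 3.9,
$$\frac56\,p\log M_0(H)\le\frac32\sqrt p\log p+d\log(2+2\log p).$$
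By Lemma 3.2 we have $M_0(H)>1$. So (1.1) with $n=p$ bounds the left side from below by a positive constant times $p(\log\log p/\log p)^3$. Solving for $d$ gives the theorem. $\square$
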